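# The Poisson transport map is a longest chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** López-Rivera and Shenfeld proved that the Poisson transport map onto an ultra-log-concave measure is a contraction: adding one point to the configuration raises its value by 0 or 1. We give a one-page proof, including the transport property. The map is the length of a longest chain of points. This makes it monotone, and monotonicity in turn implies the Lipschitz bound. We also deduce all of their functional inequalities, in stronger form, without using any inequality on Poisson space.

## 1. The theorem, previous work, and what is new

Let $\mathbb N=\{0,1,2,\dots\}$ and $T>0$. Let $\mu(n)=f(n)e^{-T}T^n/n!$ be an *ultra-log-concave* probability measure on $\mathbb N$. This means that $f>0$ and that

$$r(n)=f(n+1)/f(n)$$

is nonincreasing. Put $M=r(0)$. For $k\in\mathbb N$ and $0\le t\le T$, define

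$$h_k(t)=\sum_{n\ge0}f(k+n)\frac{(T-t)^n}{n!},\qquad \lambda_k(t)=\frac{h_{k+1}(t)}{h_k(t)}.$$

Since $f(n+1)\le Mf(n)$, these power series converge everywhere, and termwise calculation gives

$$h_k'=-h_{k+1},\qquad 0<\lambda_k\le M,\qquad h_k(T)=f(k),\qquad h_0(0)=e^T. \tag{1}$$

A *configuration* $\omega$ is a finite sum of unit point masses, called atoms, in $R=[0,T]\times[0,M]$. The first coordinate of an atom is its *time*. Call $\omega$ *generic* if its atoms have distinct times. Let $\mathbb P$ be the law of the unit-intensity Poisson process on $R$. Then $\mathbb P$-almost every configuration is generic. Define

$$X_s(\omega)=\omega\big(\{(t,z):\ t<s,\ z\le\lambda_{X_t(\omega)}(t)\}\big),\qquad 0\le s\le T. \tag{2}$$

This is a finite recursion over the times of the atoms, so it has exactly one solution, which is measurable in $\omega$. The Poisson semigroup satisfies $\mathrm P_{T-t}f(k)=e^{-(T-t)}h_k(t)$. Hence (2) is exactly the process of [LS, §3.2], and $X_T$ is the *Poisson transport map*.

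**Theorem 1** (López-Rivera and Shenfeld [LS, Theorems 1.2 and 4.1]). *Under $\mathbb P$, the law of $X_T$ is $\mu$. For every generic $\omega$, every $s\in[0,T]$ and every $(t,z)\in R$,*

$$X_s(\omega+\delta_{(t,z)})-X_s(\omega)\in\{0,1\}.$$

### Previous work

The process (2) and its transport property, for bounded $f$, are due to Klartag and Lehec [KL], building on [BDM]. The only proof of the contraction property that I know is the one in [LS]. It has three parts.

1. The Poisson semigroup is shown to preserve log-concavity, using the discrete Prékopa–Leindler inequality of [KL]. One could instead quote the classical convolution theorem for log-concave sequences.
2. The process is constructed by a fixed-point lemma from [KL]. Its law is found by stochastic integration and a Fokker–Planck equation.
3. The trajectories for $\omega$ and $\omega+\delta_{(t,z)}$ are compared atom by atom. There are three cases, each with an induction, and the last has three subcases.

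Combining Theorem 1 with Chafaï's inequality on Poisson space [C], López-Rivera and Shenfeld obtain $\Phi$-Sobolev inequalities for $\mu$ with constant

$$L=-\log\mu(0).$$

For the modified logarithmic Sobolev inequality of Wu's type [W], this improved Johnson's constant $\mu(1)/\mu(0)$ [J]. Chen and Wang [CW, Example 4.24] observed that $L$ is optimal in that inequality. Using Bakry–Émery calculus and stochastic localization, they also proved a weighted version on $\mathbb N^d$ [CW, Theorem 4.22]. In dimension one, their weight is $Tr(n)=(n+1)\mu(n+1)/\mu(n)$.

### What is new

The main contribution is the proof in §2, which rests on two observations.

* **The map is a longest chain.** For generic $\omega$,
$$X_T(\omega)=\max\{m:\ \omega\text{ has atoms }(t_i,z_i)_{0\le i<m}\text{ with }t_0<\dots<t_{m-1}<T,\ z_i\le\lambda_i(t_i)\}.$$
This formula involves only deterministic curves. Two immediate remarks about chains replace the comparison of trajectories in part 3.
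* **Monotonicity implies contraction.** Monotonicity requires no comparison between the curves $\lambda_k$. Taking one expectation then shows that the curves are nested, which gives the Lipschitz bound. Part 1 is therefore no longer needed, and comes out as a by-product.

Part 2 reduces to the recursion (2) and the integral of a monomial. The only probabilistic facts used are the void probabilities and the strong Markov property of a Poisson process. No result of [LS] or [KL] is assumed.

In §3 we deduce the $\Phi$-Sobolev inequality with the weight $\min\{L,Tr(n)\}$. This appears to be new, and it contains both the inequality of [LS] and the one-dimensional inequality of [CW] for these measures. We also prove the transport-entropy inequality of [LS] with $L$ in place of $TM$, an improvement suggested in [LS, Remark 5.7].

## 2. Proof of Theorem 1

Say that an atom $(t,z)$ is *under* $\lambda_j$ if $z\le\lambda_j(t)$. Fix a generic $\omega$, a time interval $J\subseteq[0,T]$, and $k\in\mathbb N$. Start a counter at $k$ and scan the atoms with times in $J$ chronologically. When the counter shows $j$, accept the next atom under $\lambda_j$ and raise the counter to $j+1$. Let $Y_k(J)$ be the final value. By (2), $X_s=Y_0([0,s))$.

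**Step 1. The scan finds a longest chain.** A *$k$-chain* is a sequence of atoms $a_0,\dots,a_{m-1}$, with increasing times in $J$, such that $a_i$ is under $\lambda_{k+i}$ for every $i$.

The accepted atoms form a $k$-chain, each term of which is the earliest possible one after its predecessor. By induction on $i$, if some $k$-chain has a term $a_i$, then the accepted chain also has a term of index $i$, no later than $a_i$. Thus

$$Y_k(J)=k+\text{the maximal length of a $k$-chain}.$$

Deleting the first atom of a nonempty $k$-chain leaves a $(k+1)$-chain. Therefore

$$Y_k(J)\le Y_{k+1}(J). \tag{3}$$

**Step 2. The law of the scan.** Write $Y_k(t)$ for $Y_k((t,T))$. We show by induction on $n$, for all $k$ and $t$ at once, that

$$\mathbb P\big(Y_k(t)=k+n\big)=\frac{f(k+n)}{h_k(t)}\,\frac{(T-t)^n}{n!}. \tag{4}$$

Let $\tau$ be the first time in $(t,T)$ of an atom under $\lambda_k$, with $\tau=\infty$ if there is none. By (1), we have $\lambda_k\le M$ and $\lambda_k=-(\log h_k)'$. Hence

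$$\mathbb P(\tau>u)=\exp\Big(-\int_t^u\lambda_k\Big)=\frac{h_k(u)}{h_k(t)},\qquad t\le u\le T.$$

Taking $u=T$ proves (4) for $n=0$. Differentiating shows that $\tau$ has density $h_{k+1}(u)/h_k(t)$ on $(t,T)$. At time $\tau$ the scan restarts from $k+1$, and by the strong Markov property the later atoms form a fresh Poisson process. The induction hypothesis gives

$$\mathbb P\big(Y_k(t)=k+n+1\big)=\int_t^T\frac{h_{k+1}(u)}{h_k(t)}\,\frac{f(k+1+n)}{h_{k+1}(u)}\,\frac{(T-u)^n}{n!}\,du=\frac{f(k+n+1)}{h_k(t)}\,\frac{(T-t)^{n+1}}{(n+1)!}.$$

This proves (4). Since $X_T=Y_0(0)$ almost surely and $h_0(0)=e^T$, the law of $X_T$ is $\mu$.

**Step 3. Monotonicity implies the Lipschitz bound.** Multiply (4) by $r(k+n)$ and sum over $n$ to get

$$\lambda_k(t)=\mathbb E\,r\big(Y_k(t)\big). \tag{5}$$

Since $r$ is nonincreasing, (3) and (5) give the deterministic inequality $\lambda_{k+1}\le\lambda_k$ on $[0,T]$. So every $(k+1)$-chain is also a $k$-chain, and $Y_{k+1}(J)\le Y_k(J)+1$. Together with (3), this gives

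$$Y_{k+1}(J)-Y_k(J)\in\{0,1\}\qquad\text{for every generic }\omega\text{ and all }k,J. \tag{6}$$

**Step 4. Adding an atom.** Add $(t,z)$ to $\omega$. By (2), this changes neither $X_t$ nor the decision on any atom of $\omega$ with time at most $t$. If the new atom is not counted in $X_s$, then $X_s$ is unchanged. If it is counted, then $t<s$, and the count just after time $t$ rises from some value $j$ to $j+1$. So $X_s$ changes from $Y_j((t,s))$ to $Y_{j+1}((t,s))$, and (6) finishes the proof. ∎

**Remarks.**

(a) Step 4 allows $t$ to be the time of an atom of $\omega$. Thus a single null set works for all $s$ and $(t,z)$.

(b) The inequality $\lambda_{k+1}\le\lambda_k$ obtained in Step 3 says exactly that $\mathrm P_{T-t}f$ is log-concave.

(c) Several ingredients are familiar. Step 1 is the standard greedy argument for finding a subsequence, and the chain formula is reminiscent of Hammersley's longest increasing chains of Poisson points [H]. Formula (4) is the usual transition law of a Doob transform. Identity (5) is a form of the martingale property of the intensity, which [LS, Lemma 3.3] proves and uses to compute the mean of $\mu$. The new point is to combine (5) with (3).

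## 3. The functional inequalities

This section is not needed for Theorem 1. It shows that (4) and (6) also yield the other main theorems of [LS] directly.

Let $I\subseteq\mathbb R$ be an interval and let $\Phi\in C^1(I)$ be convex. Assume that the nonnegative function

$$B(x,y)=\Phi(y)-\Phi(x)-\Phi'(x)(y-x)$$

is convex on $I\times I$. In the notation of [LS], $\Psi(u,v)=B(u,u+v)$. For $g:\mathbb N\to I$ in $L^1(\mu)$, put

$$\operatorname{Ent}^\Phi_\mu(g)=\mathbb E_\mu\Phi(g)-\Phi(\mathbb E_\mu g)=\mathbb E_\mu B(\mathbb E_\mu g,g)\in[0,\infty].$$

**Theorem 2.** *For every such $g$,*

$$\operatorname{Ent}^\Phi_\mu(g)\le\sum_{n\ge0}\min\{L,\,Tr(n)\}\,B\big(g(n),g(n+1)\big)\,\mu(n).$$

Bounding the minimum by $L$ gives [LS, Theorem 1.7]. For $\Phi(x)=x\log x$ on $(0,\infty)$, the function $B(x,y)=y\log(y/x)-y+x$ is convex, and we obtain [LS, Theorem 1.5].

The proof uses the standard entropy interpolation (compare [W, C, CW]), with (6) supplying the coupling.

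*Proof.* Write $b(n)=B(g(n),g(n+1))$, and suppose first that $g$ takes finitely many values. Let $u_k(t)=\mathbb E\,g(Y_k(t))$. By (4), $h_ku_k$ is the series defining $h_k$ with $fg$ in place of $f$. Hence $(h_ku_k)'=-h_{k+1}u_{k+1}$, that is,

$$h_ku_k'=-h_{k+1}(u_{k+1}-u_k).$$

Define

$$A(t)=e^{-T}\sum_{k\ge0}\frac{t^k}{k!}\,h_k(t)\,\Phi(u_k(t)).$$

Then $A(T)-A(0)=\operatorname{Ent}^\Phi_\mu(g)$. We may differentiate termwise, because $h_k\le M^ke^T$ and all the $u_k$ take values in one compact subinterval of $I$. Shifting the index in the terms that come from differentiating $t^k$, we obtain

$$A'(t)=e^{-T}\sum_{k\ge0}\frac{t^k}{k!}\,h_{k+1}\,B(u_k,u_{k+1}). \tag{7}$$

Abbreviate $Y_k=Y_k(t)$. Jensen's inequality, (6) and $B(x,x)=0$ give

$$B(u_k,u_{k+1})\le\mathbb E\,B\big(g(Y_k),g(Y_{k+1})\big)=\sum_{n\ge k}b(n)\,\mathbb P(Y_k=n,\ Y_{k+1}=n+1).$$

The joint probability is at most each of the two marginal probabilities. By (4) and $\lambda_k\le\lambda_0$,

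$$h_{k+1}(t)\,\mathbb P(Y_k=n,\ Y_{k+1}=n+1)\le\min\{\lambda_0(t),r(n)\}\,f(n)\frac{(T-t)^{n-k}}{(n-k)!}.$$

Insert these bounds into (7) and sum over $k\le n$ by the binomial theorem:

$$A'(t)\le\sum_{n\ge0}\min\{\lambda_0(t),r(n)\}\,b(n)\,\mu(n).$$

By (1), $\int_0^T\lambda_0=\log\big(e^T/f(0)\big)=L$. Integrating over $[0,T]$ proves the inequality.

For general $g$, apply this to $g_m(n)=g(\min\{n,m\})$. The right-hand side for $g_m$ is a partial sum of the one for $g$. Since $\mu(m+j)\le\mu(m)(MT)^j/j!$,

$$\mathbb E_\mu|g_m-g|\le e^{MT}|g(m)|\mu(m)+\sum_{n>m}|g(n)|\mu(n)\longrightarrow0.$$

Hence $B(\mathbb E_\mu g_m,g_m)\to B(\mathbb E_\mu g,g)$ pointwise, and Fatou's lemma completes the proof. ∎

Finally, let $W_1$ be the Wasserstein distance on $\mathbb N$ for the cost $|x-y|$, and let $H(\nu|\mu)$ be the relative entropy. For $c>0$ and $x\ge0$, put

$$\alpha_c(x)=(c+x)\log(1+x/c)-x=\sup_{\theta>0}\{\theta x-c(e^\theta-1-\theta)\}.$$

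**Corollary 3.** *Every probability measure $\nu$ on $\mathbb N$ with finite mean satisfies*

$$\alpha_L\big(W_1(\nu,\mu)\big)\le H(\nu|\mu).$$

Since $L=\int_0^T\lambda_0\le TM$ and $\alpha_c$ is nonincreasing in $c$, this contains [LS, Theorem 1.8].

*Proof.* We use the standard arguments of Herbst and of Bobkov and Götze [BG]. Let $\varphi:\mathbb N\to\mathbb R$ be 1-Lipschitz with $\mathbb E_\mu\varphi=0$. The function $\Lambda(\theta)=\log\mathbb E_\mu e^{\theta\varphi}$ is finite everywhere, because $\mu(n)\le\mu(0)(MT)^n/n!$.

Take $\Phi(x)=x\log x$ and $g=e^{\theta\varphi}$ with $\theta>0$. Then

$$B\big(g(n),g(n+1)\big)=g(n)\int_0^{\theta(\varphi(n+1)-\varphi(n))}ye^y\,dy\le g(n)\,(\theta e^\theta-e^\theta+1).$$

Theorem 2 gives $\theta\Lambda'-\Lambda\le L(\theta e^\theta-e^\theta+1)$, that is, $(\Lambda/\theta)'\le L\big((e^\theta-1)/\theta\big)'$. Integrating from $0$ yields $\Lambda(\theta)\le L(e^\theta-1-\theta)$.

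By Jensen's inequality, $\theta\,\mathbb E_\nu\varphi\le H(\nu|\mu)+\Lambda(\theta)$. By Kantorovich–Rubinstein duality, $W_1(\nu,\mu)$ is the supremum of $\mathbb E_\nu\varphi$ over all such $\varphi$. Taking suprema over $\varphi$ and $\theta$ proves the claim. ∎
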